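# A short proof of the existence of optimal measure controls for semilinear elliptic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ponce and Wilmet proved that the cost $\|u-u_d\|_{L^p}+\alpha\|\mu\|_{\mathcal M}$ attains its minimum subject to $-\Delta u+g(u)=\mu$, for every continuous nondecreasing $g$ with $g(0)=0$. Their proof rests on the theories of good measures and reduced limits. We prove the full theorem with one test function and Fatou's lemma. Beyond textbook analysis, the only input is the classical $W^{1,q}$ estimate for the linear Poisson equation.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a smooth bounded open set. Let $g:\mathbb R\to\mathbb R$ be continuous and nondecreasing, with $g(0)=0$. We write $\mathcal M$ for the finite signed Borel measures on $\Omega$, $\|\cdot\|$ for the total variation norm, and $\|\cdot\|_p$ for the $L^p$ norm. Integrals and function spaces are over $\Omega$.

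Call $u$ a *state* if $u\in W^{1,1}_0$, $g(u)\in L^1$, and the distribution
$$Au:=-\Delta u+g(u)$$
belongs to $\mathcal M$. A state is determined by $Au$; this well-known fact is reproved below. Define
$$F(\mu)=\|u-u_d\|_p+\alpha\|\mu\|$$
if $\mu=Au$ for a state $u$, and $F(\mu)=\infty$ otherwise.

**Theorem 1** (Ponce–Wilmet [9, Theorem 1]). *For every $1\le p\le\infty$, $u_d\in L^1$ and $\alpha>0$, the functional $F$ attains its infimum on $\mathcal M$.*

### Previous work

Casas and Kunisch [4] studied the problem for $g$ of growth $|s|^r$ with $r<N/(N-2)$. They also incorporated stronger nonlinearities by means of an $L^\infty$ regularity result. For general $g$, the difficulty is that $g(u_n)$ may concentrate along a sequence of states. The limit of the states then need not solve the equation with the weak\* limit of the controls, and $F$ need not be weak\* lower semicontinuous.

The only proof of Theorem 1 that I know of is that of [9]. It shows that $\|Au\|$ is lower semicontinuous under convergence of the *states*. To do so, it solves the nonlinear equation with data $\mu_n^+$ and $-\mu_n^-$ and compares three *reduced limits*, that is, the controls belonging to the limits of three sequences of states. Besides the linear estimate, it imports four results:

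1. the absorption estimate $\|g(u)\|_1\le\|Au\|$ [3, Proposition 4.B.3];
2. the existence of reduced limits [7, Theorem 1.1];
3. the theorem of Brezis, Marcus and Ponce that solvability for $\mu$ implies solvability for $\mu^+$ and $-\mu^-$ [3, Theorem 4.9];
4. the theorem of Marcus and Ponce that reduced limits preserve order [7, Theorem 7.1].

The last two carry the difficulty. They belong to theories built on capacities, Kato's inequality for measures, the inverse maximum principle and the biting lemma.

### What is new

Section 2 proves the same semicontinuity, and hence Theorem 1, without using any of these four results. The first two come out as by-products. We never solve a nonlinear equation or decompose a measure.

The norm $\|Au\|$ is computed by testing with smooth functions $\varphi$ satisfying $|\varphi|<1$. We test instead with
$$w=T(\varphi+tu),\qquad T(s)=\max\{-1,\min\{s,1\}\},\qquad t>0.$$
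This function is still bounded by $1$. It has the sign of $u$ where $|u|$ is large, so Fatou's lemma applies to $g(u)w$, however fast $g$ grows. Letting $t\to0$ recovers $\varphi$.

Truncated test functions are classical. Up to scaling, ours are those used for entropy solutions in [1], and Lemma 2 below is an inequality of Minty type, as in [2]. The new point is to use them, with the scaling above, to recover the total variation norm.

Section 3 is not needed for Theorem 1. It extends the argument to nonmonotone equations and systems, and treats the bounds on optimal states from [9].

## 2. The proof

We use the following linear estimate, which [9] also uses.

> Fix $1<q<N/(N-1)$. If $v\in W_0^{1,1}$ and $\Delta v\in\mathcal M$, then $v\in W_0^{1,q}$ and $\|v\|_{W^{1,q}}\le C(\Omega,q)\,\|\Delta v\|$.

See [6, Theorem 5.1], and [8, Proposition 6.3] for the equivalence with the notion of solution used there. Together with Rellich's theorem and the reflexivity of $W^{1,q}_0$, it gives:

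- **(U)** If $v\in W^{1,1}_0$ and $\Delta v=0$, then $v=0$.
- **(C)** If $v_n\in W_0^{1,1}$ and $\sup_n\|\Delta v_n\|<\infty$, then a subsequence converges in $L^1$ and a.e. to a function in $W_0^{1,1}$.

**Lemma 2.** *Let $u\in W^{1,1}_0$, $f\in L^1$ and $\mu\in\mathcal M$ satisfy $-\Delta u+f=\mu$. Let $\varphi\in C_c^\infty$, $t>0$ and $w=T(\varphi+tu)$. Then*
$$\int fw-\int\frac{w-\varphi}{t}\,\Delta\varphi\;\le\;\|\mu\|.\tag{1}$$

*Proof.* Suppose first that $u\in H^1_0$ and $f,\mu\in L^2$. Then $w\in H^1_0$, and at almost every point either $\nabla w=0$ or $\nabla w=\nabla\varphi+t\nabla u$. In both cases,
$$t\,\nabla u\cdot\nabla w=\nabla(w-\varphi)\cdot\nabla w\;\ge\;\nabla(w-\varphi)\cdot\nabla\varphi,\tag{2}$$
the difference being $|\nabla(w-\varphi)|^2$. Test the equation with $w$ and use $|w|\le1$:
$$\|\mu\|\ge\int\mu w=\int fw+\int\nabla u\cdot\nabla w\ge\int fw-\int\frac{w-\varphi}{t}\,\Delta\varphi .$$

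In general, extend $f$ and $\mu$ by zero and mollify. This gives $f_j,\mu_j\in L^2$ with $f_j\to f$ in $L^1$, $\mu_j\to\mu$ as distributions, and $\|\mu_j\|\le\|\mu\|$. Let $u_j\in H^1_0$ solve the linear equation $-\Delta u_j=\mu_j-f_j$. By (C), a subsequence converges in $L^1$ and a.e. to some $v\in W^{1,1}_0$. Since $-\Delta v=\mu-f$, (U) gives $v=u$. Thus $T(\varphi+tu_j)\to w$ boundedly and a.e., and inequality (1) for $(u_j,f_j,\mu_j)$ passes to the limit. ∎

Taking $\varphi=0$ and letting $t\to\infty$ in (1) gives $\int f\operatorname{sgn}u\le\|\mu\|$, where $\operatorname{sgn}0=0$. For a state $u$, this reads
$$\|g(u)\|_1\le\|Au\|.\tag{3}$$
For the difference of two states with $Au_1=Au_2$, it reads $\|g(u_1)-g(u_2)\|_1\le0$, and then $u_1=u_2$ by (U). So $F$ is well defined.

**Proposition 3.** *Let $u_n$ be states with $\|Au_n\|\to\ell<\infty$. Then a subsequence converges in $L^1$ and a.e. to a state $u$ with $\|Au\|\le\ell$.*

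*Proof.* By (3), $\|\Delta u_n\|\le2\|Au_n\|$. By (C), we may assume that $u_n\to u\in W_0^{1,1}$ in $L^1$ and a.e. By (3) and Fatou's lemma, $g(u)\in L^1$.

Fix $\varphi\in C_c^\infty$ with $|\varphi|<1$, and fix $t>0$. Put $w_n=T(\varphi+tu_n)$ and $w=T(\varphi+tu)$. Where $|u_n|\ge1/t$, the function $w_n$ has the sign of $u_n$, so $g(u_n)w_n\ge0$ there. Hence, on all of $\Omega$,
$$g(u_n)\,w_n\;\ge\;-\max_{|s|\le1/t}|g(s)|.\tag{4}$$
Apply (1) to $u_n$ with $f=g(u_n)$, and let $n\to\infty$. By (4), Fatou's lemma applies to the first integral. Bounded convergence applies to the second. We obtain
$$\int g(u)\,w-\int\frac{w-\varphi}{t}\,\Delta\varphi\;\le\;\ell .$$

Now let $t\to0$. Since $|\varphi|<1$, at almost every point we have $w=\varphi+tu$ for all small $t$. Moreover, $|w|\le1$ and
$$|w-\varphi|=|T(\varphi+tu)-T(\varphi)|\le t|u|.$$
Dominated convergence therefore gives
$$\int g(u)\,\varphi-\int u\,\Delta\varphi\;\le\;\ell .$$
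This holds for all $\varphi\in C_c^\infty$ with $|\varphi|<1$. By the Riesz representation theorem, $Au\in\mathcal M$ and $\|Au\|\le\ell$. ∎

*Proof of Theorem 1.* We may assume that $\inf F<\infty$. Choose states $u_n$ with $F(Au_n)\to\inf F$. Since $\alpha>0$, we may assume that $\|Au_n\|\to\ell<\infty$. Pass to the subsequence given by Proposition 3, with limit $u$. Almost everywhere convergence gives
$$\|u-u_d\|_p\le\liminf_{n\to\infty}\|u_n-u_d\|_p=\inf F-\alpha\ell,$$
by Fatou's lemma if $p<\infty$ and directly if $p=\infty$. Since $\|Au\|\le\ell$, we conclude that $F(Au)\le\inf F$. ∎

## 3. Complements

### 3.1. Nonmonotone equations and systems

Apart from the uniqueness of states, Section 2 used only the sign of $g$, not its monotonicity. The argument also works for $\mathbb R^m$-valued states and controls, with total variation taken in the Euclidean norm.

**Theorem 4.** *Let $g:\mathbb R^m\to\mathbb R^m$ be continuous, with $g(0)=0$. Suppose that for some $c>0$,*
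$$g(s)\cdot s\ge c\,|g(s)|\,|s|\qquad\text{for all }s\in\mathbb R^m.$$
*Then Proposition 3 holds. Moreover, for all $1\le p\le\infty$, $u_d\in L^1(\Omega;\mathbb R^m)$ and $\alpha>0$, the cost $\|u-u_d\|_p+\alpha\|Au\|$ attains its infimum over all states $u$.*

For $m=1$, this covers every continuous $g$ with $g(s)s\ge0$. For any $m$, it covers $g(s)=|s|^{r-1}s$ with $r\ge1$.

*Proof.* Let $T(\xi)=\xi/\max\{1,|\xi|\}$ be the projection onto the closed unit ball. Like every projection onto a closed convex set, it satisfies
$$|T\xi-T\eta|^2\le(T\xi-T\eta)\cdot(\xi-\eta).$$
Three things change in Section 2.

- For $u\in H^1_0$, applying this inequality to difference quotients gives $|\nabla w|^2\le\nabla(\varphi+tu)\cdot\nabla w$ a.e. The equality in (2) becomes "$\ge$", so Lemma 2 still holds.
- Estimate (3) becomes $c\|g(u)\|_1\le\|Au\|$. Hence $\|\Delta u\|\le(1+1/c)\|Au\|$.
- Where $|u_n|\ge1/(ct)$, we have $g(u_n)\cdot(\varphi+tu_n)\ge|g(u_n)|\,(ct|u_n|-1)\ge0$. Since $w_n$ is a positive multiple of $\varphi+tu_n$, (4) holds with $1/(ct)$ in place of $1/t$.

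The proofs of Proposition 3 and Theorem 1 are otherwise unchanged, with the minimization taken over states. ∎

### 3.2. Bounds on optimal states

We return to scalar nondecreasing $g$ and assume that $F\not\equiv\infty$. Theorems 2 and 3 of [9] say that optimal states inherit nonnegativity and $L^\infty$ bounds from $u_d$. They correspond to $I=[0,\infty)$ and $I=[-\|u_d\|_\infty,\|u_d\|_\infty]$ in the next statement, which includes a necessary qualification for $p=\infty$.

**Proposition 5.** *Suppose that $u_d$ takes its values in a closed interval $I$ containing $0$. Then some optimal state takes its values in $I$. If $p<\infty$, or if $g$ is strictly increasing, then every optimal state does.*

*Proof.* Let $P$ be the projection of $\mathbb R$ onto $I$. We claim that for every state $u$, the function $z=P(u)$ is a state and
$$\|Az\|+\|g(u)-g(z)\|_1\le\|Au\|.\tag{5}$$
This is the constant-level case of the truncation estimate in [9, Lemma 4.2], whose linear version is in [5]. It also follows from our test function.

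Let $|\varphi|<1$, and repeat the proof of Lemma 2 with $w=T(\varphi+t(u-z))$. For $u\in H_0^1$, we have $\nabla w=\nabla\varphi$ a.e. on $\{u=z\}$ and $\nabla z=0$ a.e. elsewhere. Thus $\nabla z\cdot\nabla w=\nabla z\cdot\nabla\varphi$. Combining this with (2) for $u-z$, and approximating as before, we get
$$\int g(u)\,w-\int\Big(z+\frac{w-\varphi}{t}\Big)\Delta\varphi\le\|Au\|$$
for every state $u$.

Let $t\to\infty$. On $\{u=z\}$ we have $g(u)w=g(z)\varphi$. Elsewhere $w\to\operatorname{sgn}u$, so $g(u)w$ tends to
$$|g(u)|=|g(z)|+|g(u)-g(z)|\ge g(z)\varphi+|g(u)-g(z)|.$$
Therefore
$$\int\big(g(z)\varphi-z\Delta\varphi\big)+\|g(u)-g(z)\|_1\le\|Au\|.$$
Since $z\in W^{1,1}_0$ and $|g(z)|\le|g(u)|$, the claim follows on taking the supremum over $\varphi$.

Now let $u$ be optimal. Since $u_d$ takes its values in $I$, we have $|z-u_d|=|u-u_d|-|u-z|$. By this and (5), replacing $u$ by $z$ increases neither term of the cost. So $z$ is optimal and both terms are unchanged. If $p<\infty$, equality of the first terms forces $u=z$. If $g$ is strictly increasing, equality of the second terms and (5) force $u=z$. ∎

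**Example 6.** For $p=\infty$ and $g=0$, an optimal state can violate both bounds. Thus Theorems 2 and 3, as stated in the arXiv version of [9], need a qualification in this case. Theorem 1 is unaffected.

Let $\Omega$ be the unit ball of $\mathbb R^3$. For $k>0$, put $G_k(x)=\min\{|x|^{-1}-1,\,k\}$. Then $-\Delta G_k$ is the uniform measure of mass $4\pi$ on the sphere $S_k=\{|x|=1/(k+1)\}$. Take
$$\alpha=\frac1{20\pi},\qquad u_d=G_1+G_2-G_3,\qquad u^*=\tfrac54G_{7/5}-\tfrac12G_4 .$$
These functions are piecewise linear in $|x|^{-1}-1$. Evaluating them at the breakpoints shows that $u_d$ has range $[0,1]$, that $u^*$ has range $[-\frac14,\frac{21}{20}]$, and that $\|u^*-u_d\|_\infty=\frac14$. Since $\|\Delta u^*\|=7\pi$, the cost of $u^*$ is $\frac14+\frac7{20}=\frac35$.

To see that $u^*$ is optimal, let $u$ be any state, and put $\mu=-\Delta u$ and $\delta=\|u-u_d\|_\infty$. By Green's representation, the mean of $u$ over $S_k$ is $m_k=\frac1{4\pi}\int G_k\,d\mu$. It differs from the value of $u_d$ on $S_k$ by at most $\delta$ for a.e. $k$, and hence for every $k$ by continuity. Since $|G_1+2G_2-2G_3|\le1$,
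$$\frac{\|\mu\|}{4\pi}\ge m_1+2m_2-2m_3\ge3-5\delta .$$
Hence $F(\mu)\ge\delta+\frac15(3-5\delta)=\frac35$.
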